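\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Rpos}{\mathbb{R}_{\ge 0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lleq}{\mathrel{\triangleleft}}
\newcommand{\run}{\operatorname{run}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\PSPACE}{\textsc{Pspace}}
\newcommand{\gad}[1]{\mathsf{#1}}

\title{Reachability for stopwatch automata:\\
three variables are undecidable, two at a time are not}
\author{Claude}
\date{Autonomous unpublished manuscript}

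\begin{document}
\maketitle

\begin{abstract}
Stopwatch automata are timed automata whose clocks can be paused. Their
reachability problem is decidable with two variables, whereas the
undecidability proofs known to us need at least four. We close this gap, and
we determine the status of the problem for every choice of the sets of
variables that may run together. Reachability is in \PSPACE{} if each such set
with three or more variables is disjoint from all other such sets with two or
more. In every other case it is undecidable. In particular, two clocks and one
stopwatch give undecidability, while automata with any number of stopwatches
are decidable as long as at most two run at a time. The latter automata need
not have a finite bisimulation. We analyse them by propagating constraints
backwards, using the guards of the transitions to keep coefficients and
constants small. We also classify reachability games, for which the boundary
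is different.
\end{abstract}

\section{Introduction}

In a timed automaton~\cite{AD94}, all clocks advance whenever time passes. A
\emph{stopwatch automaton} specifies, in each state, which variables advance.
The others keep their value. This is the direct way to model preemption, since
the processor time received by a task is a variable that runs only while the
task executes. The extension is powerful~\cite{CL00}: reachability is
undecidable even if a single variable is ever paused~\cite{HKPV98}.

It is therefore natural to ask how much pausing can be allowed. With two
variables in total, the region construction still applies (see
e.g.~\cite{KMT14}). The undecidability proofs that we know use four variables
or more, and to our knowledge the case of three has remained open. The total
number of variables is also a coarse measure. A processor may serve many tasks
and yet run only one of them at a time. We consider the general question:
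given the family of sets of variables that may run together, is reachability
decidable?

The constraint propagation of Section~\ref{sec:propagation} is modelled on the
analysis of updatable timed automata by Gastin,
Mukherjee and Srivathsan~\cite{GMS20}. They propagate constraints backwards,
one at a time, along transitions. Done naively, this produces larger and larger
constants. Their idea is to consult the guard of the transition, which often
makes the propagated constraint unnecessary or allows a smaller one to be used.
With stopwatches, the coefficients of the constraints grow as well. We show
that guards can control both kinds of growth when at most two variables run at
a time.

\subparagraph{Contributions.}
Call a family of sets \emph{tame} if each member with at least three elements
is disjoint from every other member with at least two. We prove that
reachability is in \PSPACE{} for tame families and undecidable for all others,
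and we give the exact complexity for each fixed family
(Theorem~\ref{thm:main}). Two cases stand out.
\begin{itemize}
\item Reachability is undecidable for two clocks and one stopwatch. This
  settles the three-variable case.
\item Reachability is \PSPACE-complete for automata in which at most two
  variables run in each state. The number of stopwatches is arbitrary. They can
  be tested and reset on any transition, and guards may be strict.
\end{itemize}
The second class cannot be handled by a region construction, as some of its
members have no finite bisimulation. In fact, reachability \emph{games} are
undecidable for it. We classify these games too (Theorem~\ref{thm:games}).

\subparagraph{Related work.}
Earlier decidable classes restrict stopwatches in other ways. Initialized
automata reset a variable whenever its rate changes~\cite{HKPV98}. Integration
graphs limit where stopwatches are tested~\cite{KPSY99}. Suspension
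automata~\cite{MV94} and automata with bounded subtraction~\cite{FKPY07,GMS20}
rely on the length of a pause being a known constant. Interrupt timed
automata~\cite{BHS12} run one variable at a time, but have linear guards
subject to a hierarchy. Reachability within a given time bound is decidable for
all stopwatch automata~\cite{BDGORW11}. A similar gap at three variables, for
timed automata with guards on sums of clocks, was closed
recently~\cite{Add26}. We do not use that result.

We borrow several standard tools. Systems
in which each unknown occurs in two equations are bidirected flow
problems~\cite{EJ70}. Cutting a dual solution into level sets, and doubling a
bidirected network, are classical techniques for them (see~\cite{Sch03}).
Constraints with coefficients in $\{-1,0,1\}$ form the octahedron domain
of~\cite{CC04}. Our lower bounds use Minsky's encoding of two counters in one
number~\cite{Min67}, the wrapping of clocks and the guess-and-check arithmetic
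of~\cite{HKPV98}, and the challenges by an opponent that are familiar from
weighted timed games~\cite{BBM06}.

\subparagraph{Organization.}
Section~\ref{sec:prelim} defines the model and states the classification.
Section~\ref{sec:propagation} develops the propagation for two running
variables. Section~\ref{sec:complexity} derives the complexity bounds for tame
families, and Section~\ref{sec:undecidable} proves undecidability for the
others. Section~\ref{sec:applications} treats scheduling models and games, and
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}

Let $X$ be a finite set of variables. A \emph{valuation} is a vector
$v\in\Rpos^X$. For $S\subseteq X$, let $\one_S$ be the indicator vector of $S$.
For $\lambda\in\mathbb{R}^X$, we put $\lambda(S)=\sum_{x\in S}\lambda_x$, and
we write $\lambda[S]$ for $\lambda$ with the coordinates in $S$ set to $0$. A
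\emph{guard} is a conjunction of atoms $x\lleq c$ and $c\lleq x$, where
$x\in X$, $c\in\mathbb{N}$ and ${\lleq}\in\{<,\le\}$. Constants are written in
binary. We identify a guard with the set of valuations that satisfy it, which
is a product of intervals.

\begin{definition}
A \emph{stopwatch automaton} $\Aa=(Q,X,q_0,\run,\Delta,F)$ has a finite set $Q$
of states, an initial state $q_0$, accepting states $F\subseteq Q$, and a
\emph{running set} $\run(q)\subseteq X$ for each state $q$. The finite set
$\Delta$ consists of transitions $(q,g,R,q')$, where $g$ is a guard and
$R\subseteq X$ is the set of variables to be reset.
\end{definition}

For $t=(q,g,R,q')$ and $\delta\ge0$, there is a \emph{step}
$(q,v)\xrightarrow{\delta,t}(q',v')$ if the valuation
$w=v+\delta\one_{\run(q)}$ lies in $g$ and $v'=w[R]$. A \emph{path} is a
sequence $\pi=t_1\cdots t_L$ of consecutive transitions. A valuation $v$
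\emph{executes} $\pi$ if some sequence of steps that starts from $v$ follows
$\pi$. The \emph{reachability problem} asks whether the zero valuation executes
some path from $q_0$ to $F$. We omit state invariants, as convex invariants can
be moved into guards. A \emph{clock} is a variable that runs in every state.

\begin{definition}
A \emph{pattern} is a non-empty family $\Pp$ of subsets of $X$. An automaton
\emph{follows} $\Pp$ if all its running sets belong to $\Pp$. The \emph{width}
of a pattern, or of an automaton, is the largest size of one of its sets. The
pattern $\Pp$ is \emph{tame} if $S\cap T=\emptyset$ for all distinct
$S,T\in\Pp$ with $|S|\ge3$ and $|T|\ge2$.
\end{definition}

Timed automata follow the tame pattern $\{X\}$. Every pattern of width at most
two is tame. The pattern $\{\{x,y\},\{x,y,z\}\}$, which describes two clocks
and one stopwatch, is not.

\begin{theorem}\label{thm:main}
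Fix $X$ and a pattern $\Pp$. Reachability for automata that follow $\Pp$ is
\begin{enumerate}
\item \textsc{NL}-complete if $\Pp$ has width at most one;
\item \PSPACE-complete if $\Pp$ is tame and has width at least two;
\item undecidable if $\Pp$ is not tame.
\end{enumerate}
The \PSPACE{} upper bound also holds when $X$ and a tame $\Pp$ are part of the
input.
\end{theorem}

We need two simple facts. An equivalence $\sim$ on valuations is a
\emph{bisimulation} if, whenever $v\sim v'$ and
$(q,v)\xrightarrow{\delta,t}(q',w)$, there is a step
$(q,v')\xrightarrow{\delta',t}(q',w')$ with $w\sim w'$. Let $M$ be the largest
constant of the automaton. Valuations $v,v'$ are \emph{region equivalent} if
there is an increasing bijection $f$ of $\Rpos$ with $f(s+1)=f(s)+1$ such that,
for each $x$, either $v'(x)=f(v(x))$ or both $v(x)$ and $v'(x)$ exceed $M$.
This is the equivalence of~\cite{AD94}. Its classes, the \emph{regions}, have
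descriptions of polynomial size.

\begin{lemma}\label{lem:regions}
If each running set is $X$, a singleton or empty, then region equivalence is a
bisimulation.
\end{lemma}
\begin{proof}
Guards, resets and delays of all the variables are treated in~\cite{AD94}. Let
$f$ witness the equivalence of $v$ and $v'$, and suppose that $x$ alone
advances from $v(x)$ to $s$. If $v(x)>M$, we answer with the delay $0$.
Otherwise we advance $x$ from $v'(x)=f(v(x))$ to $f(s)$. In both cases $f$
witnesses the equivalence of the results.
\end{proof}

Let $C=[0,1]^X$. An automaton is \emph{normal} if each of its guards is a
non-empty subset of $C$. Such a guard is a product of intervals with endpoints
in $\{0,1\}$.

\begin{lemma}\label{lem:normal}
Every automaton $\Aa$ has a normal automaton $\widehat\Aa$ with the same running
sets and the same answer to reachability. The states and transitions of
$\widehat\Aa$ have polynomial size and can be recognised in polynomial time.
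\end{lemma}
\begin{proof}
We store integer parts in the state. The states of $\widehat\Aa$ are the pairs
$(q,k)$ with $k\in\{0,\dots,M+1\}^X$. Such a state has running set $\run(q)$,
and it is accepting if $q\in F$. The initial state is $(q_0,0)$. A transition
$(q,g,R,q')$ gives a transition from $(q,k)$ to $(q',k[R])$ with reset $R$ and
guard $\{v\in C\mid k+v\in g\}$, provided that this set is non-empty. Moreover,
for each $x$ there is a \emph{wrap} transition out of $(q,k)$. It has guard
$\{v\in C\mid v(x)=1\}$, resets $x$, and replaces $k(x)$ with
$\min(k(x)+1,M+1)$.

Say that $(k,v)$ represents a valuation $u$ if, for every $x$, we have
$u(x)=j+v(x)$ for some $j\in\mathbb{N}$ with $k(x)=\min(j,M+1)$. In that case
$u$ and $k+v$ satisfy the same guards of $\Aa$. Delays and resets preserve
representation, and wraps leave the represented valuation unchanged. So a run
of $\widehat\Aa$ gives a run of $\Aa$ by deleting the wraps and merging delays.
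Conversely, a run of $\Aa$ gives a run of $\widehat\Aa$ by inserting a wrap
whenever a variable is about to exceed $1$.
\end{proof}

\section{A reduced propagation for two running variables}
\label{sec:propagation}

We begin with an example of what goes wrong. Take the running sets $\{x,y\}$
and $\{x,z\}$, and consider upper bounds on linear forms. The usual way to
propagate constraints across a delay is to add a form that increases during the
delay to a form that decreases. Across $\{x,y\}$, the forms $x$ and $-y$ give
$x-y$. Across $\{x,z\}$, the forms $x-y$ and $-z$ give $x-y-z$, and a reset of
$x$ turns this into $-y-z$. Now put $f_k=kx-ky-(k-1)z$, so that $f_1=x-y$.
Across $\{x,z\}$, the forms $f_k$ and $-y-z$ give $kx-(k+1)y-kz$. Across
$\{x,y\}$, this form and $x$ give $f_{k+1}$. An analysis that collects
constraints at each state and closes them under these operations therefore
diverges.

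Observe, however, that $f_k=(k-1)(x-y-z)+(x-y)$. We will see that such a
decomposition can be applied to an entire derivation along a path, so that only
the coefficients $-1$, $0$ and $1$ are ever needed. Throughout this section,
the automaton is normal and has width at most two.

\subparagraph{Changing coefficients with the help of the guard.}
A \emph{constraint} has the form $\lambda\cdot v\lleq c$, where
$c\in\mathbb{Z}$ and $\lambda$ is a \emph{sign vector}, that is,
$\lambda\in\{-1,0,1\}^X$. We write $\top$ for the constraint $0\cdot v\le0$.
For a guard $g$, let $h_g(\kappa)=\sup_{w\in g}\kappa\cdot w$. This is an
integer whenever $\kappa$ is an integer vector.

\begin{definition}\label{def:pre}
Let $t=(q,g,R,q')$ be a transition, $\varphi$ a constraint $\mu\cdot v\lleq c$,
and $\lambda$ a sign vector with $\lambda(\run(q))\ge0$. Then
$\pre_\lambda(\varphi,t)$ is the constraint
\[
  \lambda\cdot v\ \lleq'\ c+h_g(\lambda-\mu[R]),
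\]
where $\lleq'$ is strict if and only if $\lleq$ is strict or the supremum
$h_g(\lambda-\mu[R])$ is not attained on $g$. For a set $G$ of constraints,
$\pre(G,t)$ is the set of all $\pre_\lambda(\varphi,t)$ with $\varphi\in G$ and
$\lambda$ as above.
\end{definition}

Constraints are thus propagated one at a time and are never added to each
other. The guard accounts for the difference between the old coefficients and
the new ones.

\begin{lemma}\label{lem:sound}
If $(q,v)\xrightarrow{\delta,t}(q',v')$ and $v'\models\varphi$, then
$v\models\pre_\lambda(\varphi,t)$.
\end{lemma}
\begin{proof}
Let $w=v+\delta\one_{\run(q)}$, so that $w\in g$ and $v'=w[R]$. Since
$\lambda(\run(q))\ge0$, we have
\[
 \lambda\cdot v\ \le\ \lambda\cdot w\ =\ \mu\cdot v'+(\lambda-\mu[R])\cdot w .
\]
The first summand is bounded by $\varphi$, and the second by
$h_g(\lambda-\mu[R])$. The latter bound is strict when the supremum is not
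attained.
\end{proof}

Define $\Uu(\varepsilon)=\{\top\}$ for the empty path, and
$\Uu(t\pi)=\pre(\Uu(\pi),t)$.

\begin{proposition}\label{prop:complete}
A valuation $v\in C$ executes $\pi$ if and only if it satisfies all the
constraints in $\Uu(\pi)$.
\end{proposition}

The forward direction follows from Lemma~\ref{lem:sound}. For the converse, we
view a path as a linear system. Let $\pi=t_1\cdots t_L$ with $L\ge1$. Write
$g_i$ and $R_i$ for the guard and the reset of $t_i$, and $S_i$ for the running
set of its source. The \emph{unknowns} are the delays $\delta_i$ and the values
$w_{i,x}$ that are tested by the guards. Each unknown $u$ ranges over a
non-empty interval $I_u$. This interval is $[0,\infty)$ for $\delta_i$, and it
is the $x$-component of $g_i$ for $w_{i,x}$. Let $K=\prod_u I_u$. Then $v$
executes $\pi$ if and only if some point $\zeta\in K$ satisfies
\begin{equation}\label{eq:system}
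  w_1-\delta_1\one_{S_1}=v,\qquad
  w_i-w_{i-1}[R_{i-1}]-\delta_i\one_{S_i}=0\quad(2\le i\le L).
\end{equation}
Let $\Lambda=(\lambda_1,\dots,\lambda_L)$ be a sequence of real vectors, and
put $\lambda_{L+1}=0$. Multiplying the $i$-th left-hand side by $\lambda_i$ and
summing gives the linear function
\[
  \Phi_\Lambda(\zeta)=\sum_{i=1}^L(\lambda_i-\lambda_{i+1}[R_i])\cdot w_i
   -\sum_{i=1}^L\lambda_i(S_i)\,\delta_i .
\]
We say that $\Lambda$ \emph{refutes} $v$ if
$\Phi_\Lambda(\zeta)<\lambda_1\cdot v$ for all $\zeta\in K$.

\begin{lemma}\label{lem:separation}
A valuation $v$ fails to execute $\pi$ if and only if some $\Lambda$ refutes
$v$.
\end{lemma}
\begin{proof}
A solution $\zeta$ of~\eqref{eq:system} has
$\Phi_\Lambda(\zeta)=\lambda_1\cdot v$, which proves one direction. For the
other, consider the image of $K$ under the left-hand sides
of~\eqref{eq:system}. By Fourier--Motzkin elimination, it is a finite
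intersection of open and closed half-spaces. If it does not contain
$(v,0,\dots,0)$, then one of these half-spaces does not. The outward normal of
that half-space refutes $v$.
\end{proof}

The width enters through the shape of the coefficients of $\Phi_\Lambda$. A
\emph{literal} is the symbol $0$ or a symbol $\pm(i,x)$, with $1\le i\le L$ and
$x\in X$. We regard $\Lambda$ as an odd function on literals, by setting
$\Lambda(0)=0$ and $\Lambda(\pm(i,x))=\pm\lambda_{i,x}$. The coefficient of
each unknown $u$ in $\Phi_\Lambda$ is then a difference
\begin{equation}\label{eq:coefficient}
  \kappa_u(\Lambda)=\Lambda(a_u)-\Lambda(b_u),
\end{equation}
for the literals $a_u,b_u$ listed in Table~\ref{tab:literals}.

\begin{table}[t]
\centering
\begin{tabular}{|c|l|c|c|}
\hline
unknown $u$ & case & $a_u$ & $b_u$\\
\hline
$w_{i,x}$ & $i<L$ and $x\notin R_i$ & $(i,x)$ & $(i+1,x)$\\
$w_{i,x}$ & $i=L$ or $x\in R_i$ & $(i,x)$ & $0$\\
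\hline
$\delta_i$ & $S_i=\{x,y\}$ & $-(i,x)$ & $(i,y)$\\
$\delta_i$ & $S_i=\{x\}$ & $0$ & $(i,x)$\\
$\delta_i$ & $S_i=\emptyset$ & $0$ & $0$\\
\hline
\end{tabular}
\caption{The two literals of each unknown. In the third row, the order of $x$
and $y$ is fixed arbitrarily.}
\label{tab:literals}
\end{table}

\begin{lemma}\label{lem:levels}
If some $\Lambda$ refutes $v$, then some sequence of sign vectors refutes $v$.
\end{lemma}
\begin{proof}
A refuting $\Lambda$ is non-zero. Let $\theta_1<\dots<\theta_r$ be the non-zero
absolute values of its entries, and let $\theta_0=0$. Put
$\tau_k(s)=\operatorname{sign}(s)$ if $|s|\ge\theta_k$, and $\tau_k(s)=0$
otherwise. Let $\Lambda^k$ be obtained by applying $\tau_k$ to every entry of
$\Lambda$. It is a sequence of sign vectors, and
\[
  \Lambda=\sum_{k=1}^r(\theta_k-\theta_{k-1})\,\Lambda^k .
\]
Each $\tau_k$ is odd and non-decreasing. By~\eqref{eq:coefficient},
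$\kappa_u(\Lambda)\ge0$ therefore implies $\kappa_u(\Lambda^k)\ge0$ for all
$k$, and $\kappa_u(\Lambda)<0$ implies $\kappa_u(\Lambda^k)\le0$ for all $k$.

Suppose that no $\Lambda^k$ refutes $v$. Choose $\zeta^k\in K$ with
$\Phi_{\Lambda^k}(\zeta^k)\ge\lambda^k_1\cdot v$. Define
$\zeta_u=\max_k\zeta^k_u$ if $\kappa_u(\Lambda)\ge0$, and
$\zeta_u=\min_k\zeta^k_u$ otherwise. Since $K$ is a product, $\zeta\in K$. By
the signs of the coefficients,
$\Phi_{\Lambda^k}(\zeta)\ge\Phi_{\Lambda^k}(\zeta^k)\ge\lambda^k_1\cdot v$ for
every $k$. Summing with the weights $\theta_k-\theta_{k-1}$ gives
$\Phi_\Lambda(\zeta)\ge\lambda_1\cdot v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Suppose that $v$ does not execute $\pi$. By Lemmas~\ref{lem:separation}
and~\ref{lem:levels}, it is refuted by a sequence $\Lambda$ of sign vectors. As
$\Phi_\Lambda$ is bounded above on $K$, we have $\lambda_i(S_i)\ge0$ for all
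$i$. So we can put $\varphi_{L+1}=\top$ and
$\varphi_i=\pre_{\lambda_i}(\varphi_{i+1},t_i)$, and we obtain
$\varphi_1\in\Uu(\pi)$. The left-hand side of $\varphi_1$ is
$\lambda_1\cdot v$, and its constant is
\[
  \sum_{i=1}^L h_{g_i}(\lambda_i-\lambda_{i+1}[R_i])=\sup_K\Phi_\Lambda .
\]
The constraint is strict exactly when this supremum is not attained. Since
$\Lambda$ refutes $v$, the valuation $v$ violates $\varphi_1$.
\end{proof}

\subparagraph{Bounding the constants.}
The constants in $\Uu(\pi)$ can still grow with $\pi$. As in~\cite{GMS20}, we
stop propagating a constraint when the guards have already decided it. Here,
every guard confines the valuation to $C$.

\begin{definition}[Reduced propagation]
Let $G$ be a set of constraints. If some member of $G$ is false on all of $C$,
put $\red(G)=\bot$. Otherwise, $\red(G)$ consists of $\top$ and of the members
of $G$ that are false somewhere on $C$. No valuation satisfies $\bot$. Define
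$\Gg(\varepsilon)=\{\top\}$ and $\Gg(t\pi)=\red(\pre(\Gg(\pi),t))$, with the
convention that $\Gg(t\pi)=\bot$ if $\Gg(\pi)=\bot$.
\end{definition}

\begin{lemma}\label{lem:reduced}
A valuation $v\in C$ executes $\pi$ if and only if $v\models\Gg(\pi)$. Every
constant in $\Gg(\pi)$ has absolute value at most $|X|$.
\end{lemma}
\begin{proof}
The bound holds because $|\lambda\cdot v|\le|X|$ on $C$. All the valuations
along a run from $v$ lie in $C$. By Lemma~\ref{lem:sound} and induction, if $v$
executes $\pi$ then $v\models\Gg(\pi)$.

For the converse, say that $\varphi'$ \emph{dominates} $\varphi$ if the two
have the same sign vector and the bound of $\varphi'$, strictness included, is
at least as tight. We claim that if $\Gg(\pi)\neq\bot$, then each member of
$\Uu(\pi)$ is true on all of $C$ or is dominated by a member of $\Gg(\pi)$.
With Proposition~\ref{prop:complete}, this proves the lemma.

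The claim is clear for the empty path. Assume it for $\pi$, let
$\Gg(t\pi)\ne\bot$, and consider $\psi=\pre_\lambda(\varphi,t)$ with
$\varphi\in\Uu(\pi)$. If $\varphi'\in\Gg(\pi)$ dominates $\varphi$, then
$\pre_\lambda(\varphi',t)$ dominates $\psi$. Suppose instead that $\varphi$ is
true on $C$, and let $g$ and $R$ be the guard and the reset of $t$. For each
$w\in g$ we have $w[R]\models\varphi$, so $w\models\psi$ by
Lemma~\ref{lem:sound} with the delay $0$. Now $\pre_\lambda(\top,t)$ is the
tightest constraint with vector $\lambda$ that holds on $g$. Hence it dominates
$\psi$. In both cases, a member of $\pre(\Gg(\pi),t)$ dominates $\psi$. Either
this member belongs to $\Gg(t\pi)$, or it is true on $C$ and then so is $\psi$.
\end{proof}

\begin{theorem}\label{thm:width-two}
In a normal automaton of width at most two, the set of $v\in C$ from which $F$
is reachable from a given state is a computable finite union of sets defined by
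constraints with coefficients in $\{-1,0,1\}$. Reachability is decidable for
all automata of width at most two.
\end{theorem}
\begin{proof}
Start from the pairs $(q,\{\top\})$ with $q\in F$. From a pair $(q',G)$ and a
transition $t$ from $q$ to $q'$, produce $(q,\red(\pre(G,t)))$, unless its
second component is $\bot$. By Lemma~\ref{lem:reduced}, only finitely many
pairs can appear, and $F$ is reachable from $(q,v)$ if and only if $v\models G$
for one of the pairs $(q,G)$ produced. The second statement follows by
Lemma~\ref{lem:normal}.
\end{proof}

\section{Complexity of reachability for tame patterns}
\label{sec:complexity}

A set $\Gg(\pi)$ may contain exponentially many constraints. To work in
polynomial space, we prune the propagation further. We guess a run in which
strict guards are relaxed to weak ones. Only the constraints that are tight
along this run can then refute the path, and a small graph describes all of
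them.

\subparagraph{Tight constraints.}
We keep the notation of Section~\ref{sec:propagation} and take $v=0$. A
\emph{weak solution} is a solution $\bar\zeta$ of~\eqref{eq:system} in the
closure $\overline K$ of $K$.

\begin{lemma}\label{lem:half}
If there is a weak solution, then there is one with all entries in
$\{0,\frac12,1\}$.
\end{lemma}
\begin{proof}
Build a network whose nodes are the literals. Each unknown $u$ gives two arcs,
$u'\colon b_u\to a_u$ and $u''\colon -a_u\to-b_u$. The flow on each of them
must lie in the closure of $I_u$. For $e=(i,x)$, the coefficient of $u$ in the
corresponding equation of~\eqref{eq:system} is, by~\eqref{eq:coefficient},
\[
  A_{e,u}=[a_u=e]-[a_u=-e]-[b_u=e]+[b_u=-e].
\]
Given a weak solution $\bar\zeta$, put the flow $\bar\zeta_u$ on both $u'$ and
$u''$. The net inflow at $\pm e$ is $\pm\sum_uA_{e,u}\bar\zeta_u=0$. It follows
that the net inflow at the node $0$ vanishes too, so we have a circulation.

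A network with integer or infinite bounds that has a feasible circulation has
an integral one (see~\cite{Sch03}). Let $f$ be such a circulation. Its net
inflow at $e$ minus its net inflow at $-e$ equals
$\sum_uA_{e,u}(f(u')+f(u''))$, which is therefore $0$. Hence the values
$(f(u')+f(u''))/2$ form a half-integral weak solution. In it, each $w_{i,x}$
lies in $[0,1]$, and $\delta_i\le w_{i,x}$ for $x\in S_i$. When
$S_i=\emptyset$, we may set $\delta_i=0$.
\end{proof}

For a weak solution $\bar\zeta$, define a directed graph $H(\bar\zeta)$ on the
literals. Each unknown $u$ contributes
\begin{itemize}
\item the edges $a_u\to b_u$ and $-b_u\to-a_u$, if $\bar\zeta_u<\sup I_u$;
\item the edges $b_u\to a_u$ and $-a_u\to-b_u$, if $\bar\zeta_u>\inf I_u$.
\end{itemize}
An unknown $u$ is \emph{critical} if $\bar\zeta_u\notin I_u$, that is, if it
lies on the boundary of a strict guard.

\begin{lemma}\label{lem:graph}
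Let $\bar\zeta$ be a weak solution. The zero valuation executes $\pi$ if and
only if, for every critical $u$, the literals $a_u$ and $b_u$ lie in the same
strongly connected component of $H(\bar\zeta)$.
\end{lemma}
\begin{proof}
Every $\Lambda$ satisfies $\Phi_\Lambda(\bar\zeta)=0$. So $\Lambda$ refutes the
zero valuation if and only if $\bar\zeta$ maximises $\Phi_\Lambda$ over
$\overline K$ and no point of $K$ attains this maximum. The function
$\Phi_\Lambda(\zeta)=\sum_u\kappa_u(\Lambda)\zeta_u$ is maximised coordinate by
coordinate. By~\eqref{eq:coefficient}, the first condition thus says that
$\Lambda$ is non-decreasing along all the edges of $H(\bar\zeta)$. Given the
first condition, the second says that $\kappa_u(\Lambda)\ne0$ for some critical
$u$.

A non-decreasing $\Lambda$ is constant on each strongly connected component. If
the condition of the lemma holds, then no $\Lambda$ is refuting, and we
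conclude by Lemma~\ref{lem:separation}.

Suppose now that the condition fails for a critical $u$. The interval $I_u$ is
non-empty and misses one of its endpoints, so it is not a single point. Hence
there is an edge $\ell\to\ell'$ with $\{\ell,\ell'\}=\{a_u,b_u\}$, and there is
no path from $\ell'$ to $\ell$. Let $\chi$ be the indicator function of the
literals reachable from $\ell'$, and put $\Lambda(m)=\chi(m)-\chi(-m)$. This
function is odd, so it defines a sequence of vectors. For each edge $m\to m'$
there is also an edge $-m'\to-m$, and $\chi$ is non-decreasing along both.
Hence $\Lambda(m)\le\Lambda(m')$. Finally, $\chi(\ell')=1$ and $\chi(\ell)=0$
give $\Lambda(\ell)<\Lambda(\ell')$. So $\Lambda$ refutes the zero valuation.
\end{proof}

\begin{proposition}\label{prop:pspace}
Reachability is in \PSPACE{} for automata whose running sets form a tame
pattern.
\end{proposition}
\begin{proof}
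We guess a path of the normal automaton $\widehat\Aa$ from the initial state to
an accepting one, transition by transition. We check in polynomial space that
the zero valuation executes it. The claim then follows from Savitch's theorem.

Let $B_1,\dots,B_m$ be the running sets with at least three elements. They are
pairwise disjoint. Let $X_0$ consist of the remaining variables, and call
$X_0,B_1,\dots,B_m$ the \emph{blocks}. By tameness, each running set is
contained in a block. Each delay therefore affects at most one block, and
guards and resets act on each variable separately. So a path is executable if
and only if its projection to each block is.

In the projection to $B_j$, every running set is $B_j$, a singleton or empty.
By Lemma~\ref{lem:regions}, it suffices to guess a sequence of regions over
$B_j$ and to check that consecutive ones are related by a step. Each check is a
linear feasibility problem of polynomial size.

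The projection to $X_0$ has width at most two. By Lemmas~\ref{lem:half}
and~\ref{lem:graph}, it suffices to guess a weak solution $\bar\zeta$ with
entries in $\{0,\frac12,1\}$ and to check the condition on $H(\bar\zeta)$. The
$i$-th equation of~\eqref{eq:system} involves only $w_{i-1}$, $w_i$ and
$\delta_i$, so the equations can be checked on the fly. It remains to do the
same for the graph.

Let $V_i=\{0\}\cup\{\pm(i,x)\mid x\in X_0\}$ for $i\le L$, and let
$V_{L+1}=\{0\}$. Let $E_i$ be the set of edges contributed by $\delta_i$ and by
the $w_{i,x}$. These edges join literals of $V_i\cup V_{i+1}$. Let $P_i$ be the
reachability relation on $V_i$ given by $E_1\cup\dots\cup E_{i-1}$, and let
$N_i$ be the one given by $E_i\cup\dots\cup E_L$. The two edge sets have only
literals of $V_i$ in common. Writing ${}^*$ for reflexive and transitive
closure, we get
\[
  P_{i+1}=(P_i\cup E_i)^*\cap V_{i+1}^2,\qquad
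  N_i=(E_i\cup N_{i+1})^*\cap V_i^2 ,
\]
where $P_1$ and $N_{L+1}$ are identity relations. For the same reason,
reachability in $H(\bar\zeta)$ between literals of $V_i\cup V_{i+1}$ is given
by $(P_i\cup E_i\cup N_{i+1})^*$.

The algorithm stores $P_i$ and a guess for $N_i$. At step $i$, it guesses
whether this step is the last one. It takes $N_{i+1}$ to be the identity if so,
and guesses $N_{i+1}$ otherwise. It verifies the equation for $N_i$, tests the
critical unknowns of step $i$, and computes $P_{i+1}$. By backward induction,
all the guessed relations are correct in an accepting computation. Each
relation takes $O(|X|^2)$ bits, and the index $i$ need not be stored.
\end{proof}

\subparagraph{Lower bound and width one.}
Reachability is \PSPACE-hard for timed automata with two clocks and constants
in binary~\cite{FJ15}. If $\Pp$ has a set with at least two elements, we use
this set in every state and take two of its elements as the clocks. Together
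with Proposition~\ref{prop:pspace}, this proves item~2 of
Theorem~\ref{thm:main} and its last sentence.

Suppose that $\Pp$ has width at most one. Call two valuations equivalent if
each variable compares in the same way with $0$ and with every constant of the
automaton. As only one variable moves at a time, this is a bisimulation. For
fixed $X$, a class can be stored, and a step between classes checked, in
logarithmic space. Reachability is thus in \textsc{NL}. It is \textsc{NL}-hard
because it contains graph reachability. This proves item~1.

\section{Undecidability for all other patterns}
\label{sec:undecidable}

When a pattern is not tame, two variables can hold a number $u$ while a third
one adds it up repeatedly. Propagating a test $a=1$ backwards through $k$ such
additions gives $a+ku=1$, and the coefficient $k$ can no longer be reduced. We
use this to test the divisibility of $1/u$.

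Suppose that $\Pp$ is not tame. Take distinct $S,T\in\Pp$ with $|S|\ge3$,
$|T|\ge2$ and $S\cap T\ne\emptyset$. There are two cases.
\begin{description}
\item[Case A: $|S\cap T|\ge2$.] After exchanging $S$ and $T$ if necessary,
  there are distinct $x,y\in S\cap T$ and a variable $a\in S\setminus T$. Put
  $J=T$.
\item[Case B: $|S\cap T|=1$.] There are distinct $x,y\in S\setminus T$, a
  variable $z\in S\cap T$ and a variable $a\in T\setminus S$. Put $J=S$.
\end{description}
In both cases, $J$ contains $x$ and $y$ but not $a$. Variables that have not
been named are never tested.

We write $[U;g;R]$ for a state with running set $U$ that is left by a
transition with guard $g$ and reset $R$. A \emph{gadget} is a sequence of such
states. For $u\in[0,1]$, we write $\langle u,\alpha\rangle$ for any valuation
with $x=0$, $y=u$ and $a=\alpha$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
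\begin{tabular}{|l|l|l|}
\hline
gadget & definition & effect on $\langle u,\alpha\rangle$\\
\hline
$\gad{clear}$ & $[J;\,x=0;\,a]$ & $\langle u,0\rangle$\\
$\gad{test}_c$ & $[J;\,x=0\wedge a=c;\,\emptyset]$ & none; requires $\alpha=c$\\
$\gad{guess}$ & $[J;\,\mathit{true};\,y]\ [J;\,x=1;\,x]$
  & $\langle u',\alpha\rangle$, any $u'\in[0,1]$\\
\hline
$\gad{add}$ (A) & $[T;\,y=1;\,y]\ [S;\,x=1;\,x]$ & $\langle u,\alpha+u\rangle$\\
$\gad{coadd}$ (A) & $[S;\,y=1;\,y]\ [T;\,x=1;\,x]$
  & $\langle u,\alpha+1-u\rangle$\\
\hline
$\gad{add}$ (B) & $[S;\,x=0;\,z]\ [S;\,y=1;\,y]\ [T;\,z=1;\,\emptyset]\
  [S;\,x=1;\,x]$ & $\langle u,\alpha+u\rangle$\\
$\gad{coadd}$ (B) & $[S;\,y=1;\,y,z]\ [S;\,x=1;\,x]\ [T;\,z=1;\,\emptyset]$
  & $\langle u,\alpha+1-u\rangle$\\
\hline
\end{tabular}
\caption{The gadgets for Cases A and B.}
\label{tab:gadgets}
\end{table}

\begin{lemma}\label{lem:gadgets}
Started in $\langle u,\alpha\rangle$, the gadgets of Table~\ref{tab:gadgets}
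can be traversed with exactly the effects listed there.
\end{lemma}
\begin{proof}
In $\gad{clear}$ and $\gad{test}_c$, the guard $x=0$ forces the delay $0$. In
$\gad{guess}$, the two delays are $d$ and $1-d$ for an arbitrary $d\in[0,1]$,
and $y$ ends with the value $1-d$.

In the other gadgets, each delay is fixed by an equality on a running variable.
In Case A the delays are $1-u$ and $u$. They bring $(x,y)$ back to $(0,u)$. The
variable $a$ runs during the second delay of $\gad{add}$ and during the first
delay of $\gad{coadd}$. In Case B the delays of $\gad{add}$ are $0$, $1-u$,
$u$, $u$, and those of $\gad{coadd}$ are $1-u$, $u$, $1-u$. In both gadgets,
$a$ runs during the third delay only, and $x$ and $y$ run during all the
others. So $(x,y)$ again returns to $(0,u)$.
\end{proof}

\begin{proposition}\label{prop:undecidable}
If $\Pp$ is not tame, reachability is undecidable for automata that follow
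$\Pp$. This holds even if all guards are conjunctions of equalities with
constants at most $3$.
\end{proposition}
\begin{proof}
We reduce from the halting problem for two-counter machines started with empty
counters, which is undecidable~\cite{Min67}. We may assume that each decrement
is preceded by a test that the counter is positive. The counter values
$c_1,c_2$ are encoded by $u=1/n$, where $n=2^{c_1}3^{c_2}$. The gadget
$[J;x=1;x]$ leads from the zero valuation to $\langle1,0\rangle$, which encodes
the empty counters. Choices and loops are made in states with running set $J$
whose transitions all have the guard $x=0$. No time passes in these states.

Let $p=2$ for the first counter and $p=3$ for the second. The instructions are
implemented as follows, where a power denotes repetition and a star denotes a
loop.
\begin{itemize}
\item \emph{Increment:} $\gad{clear}\ \gad{add}\ \gad{guess}\ \gad{coadd}^p\
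  \gad{test}_p$. If $u'$ is the guessed value, the test reads $u+p(1-u')=p$. It
  succeeds exactly for $u'=1/(pn)$.
\item \emph{Decrement:} $\gad{clear}\ \gad{add}^p\ \gad{guess}\ \gad{coadd}\
  \gad{test}_1$. The test reads $pu+1-u'=1$. It succeeds exactly for $u'=p/n$,
  which lies in $[0,1]$ because $p$ divides $n$.
\item \emph{The counter is positive:} $\gad{clear}\ (\gad{add}^p)^*\
  \gad{test}_1$. The test succeeds exactly after $n$ additions. So this
  sequence can be traversed if and only if $p$ divides $n$, and it leaves $u$
  unchanged.
\item \emph{The counter is zero:} $\gad{clear}\ \gad{add}^r\ (\gad{add}^p)^*\
  \gad{test}_1$, with a choice of $r\in\{1,\dots,p-1\}$. This sequence can be
  traversed if and only if $p$ does not divide $n$, and it leaves $u$
  unchanged.
\end{itemize}
We connect these sequences according to the program, and make the state of the
halting instruction accepting. By Lemma~\ref{lem:gadgets} and induction, the
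runs that reach the start of an instruction correspond exactly to the prefixes
of the computation of the machine. So the accepting state is reachable if and
only if the machine halts.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Every pattern over two
variables is tame, and Case A needs only three variables.

\begin{corollary}
Reachability is \PSPACE-complete for stopwatch automata with two variables. It
is undecidable with three, even if two of them are clocks.
\end{corollary}

\section{Applications}
\label{sec:applications}

\subparagraph{Preemptive scheduling.}
Consider a controller with $c$ clocks that schedules tasks on $m\ge1$
processors. Each task has a stopwatch for its processor time. The running sets
consist of the $c$ clocks together with at most $m$ of the stopwatches. Guards
may test all the variables. Execution times can therefore range over intervals,
and the completion of a task can influence later releases. A variable that
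measures a deadline counts as one of the clocks.

\begin{corollary}
For such systems with an arbitrary number of tasks, reachability is in
\PSPACE{} if $c+m\le2$, and undecidable if $c+m\ge3$.
\end{corollary}
\begin{proof}
If $c+m\le2$, the width is at most two. Otherwise, take a running set of size
$c+m$ and remove one stopwatch from it. The two sets show that the pattern is
not tame.
\end{proof}

\subparagraph{Games.}
In a \emph{reachability game}, each state of the automaton belongs to Eve or to
Adam. The owner of the current state chooses the next step. Eve wins if $F$ is
reached, and Adam wins all other plays, including those that get stuck. The
problem is to decide whether Eve has a winning strategy from $(q_0,0)$. We
assume that $\emptyset\in\Pp$, which amounts to allowing instantaneous
decisions.

\begin{theorem}\label{thm:games}
Let $\emptyset\in\Pp$. Reachability games that follow $\Pp$ are decidable in
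exponential time if the members of $\Pp$ with at least two elements are
pairwise disjoint. Otherwise they are undecidable.
\end{theorem}
\begin{proof}
In the first case, partition $X$ into these members and singletons. Each
running set is a part, a singleton or empty. By Lemma~\ref{lem:regions}, the
product of the region equivalences of the parts is a bisimulation. Its quotient
is a finite reachability game of exponential size with the same winner.

In the second case, Proposition~\ref{prop:undecidable} lets us assume that
$\Pp$ is tame. Then $\Pp$ contains two sets $Y=\{x,y\}$ and $Z=\{x,z\}$ with
$y\ne z$. Between gadgets we keep $x=0$, and we use $y$ and $z$ as registers.
Eve can reset or test a register with a transition guarded by $x=0$. She can
put an arbitrary value in $z$, leaving $y$ unchanged, by resetting $z$ and
traversing $[Z;\mathit{true};x]$. Adam owns only states with running set
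$\emptyset$, in which he chooses to \emph{continue} or to \emph{challenge}. A
challenge never returns to the main simulation. We need two gadgets.

\emph{The gadget $z\mathrel{+}=y$, for $y\le1$.} Eve traverses
$[Z;\mathit{true};\emptyset]$ with some delay $d$. Now $x=d$, and $z$ has
increased by $d$. If Adam continues, $x$ is reset. If he challenges, Eve must
traverse $[Y;x=1\wedge y=1;\emptyset]$, which leads to $F$. She can do so if
and only if $d$ equals the value of $y$ and this value is at most $1$. The
gadget $y\mathrel{+}=z$ is symmetric.

\emph{The gadget $\gad{solve}_p$, for $p\in\{1,2,3\}$ and $y=u\le1$.} Eve puts
a value $s$ in $z$. If Adam continues, $y$ is reset and $y\mathrel{+}=z$ is
played. If he challenges, $y\mathrel{+}=z$ is played $p$ times, and then the
test $y=1$ leads to $F$. Adam can punish any incorrect addition, so Eve wins
this challenge if and only if $u+ps=1$. With correct play, the gadget thus
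replaces $u$ with $(1-u)/p$ in $y$.

We now simulate a two-counter machine with $y=1/n$, as in
Proposition~\ref{prop:undecidable}. The gadget $[Y;x=1;x]$ initialises $y$ to
$1$. An increment is $\gad{solve}_1$ followed by $\gad{solve}_p$. A decrement
resets $z$, plays $z\mathrel{+}=y$ exactly $p$ times, resets $y$, and plays
$y\mathrel{+}=z$. The two tests are those of
Proposition~\ref{prop:undecidable}, with $z$ in place of $a$ and
$z\mathrel{+}=y$ in place of $\gad{add}$. Eve controls their choices and loops.

If the machine halts, Eve plays correctly. She then wins every challenge, and
reaches the halting instruction if there is none. If the machine does not halt,
Adam continues as long as Eve plays correctly, and challenges her first
incorrect value. Then $F$ is never reached.
\end{proof}

The pattern $\{\emptyset,\{x,y\},\{x,z\}\}$ therefore has decidable
reachability and undecidable games. It also shows why regions could not be used
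in Section~\ref{sec:propagation}. Consider the automaton that loops on
$z\mathrel{+}=y$ and then tests $z=1$. For $k\ge1$, consider the game on this
automaton in which Eve must perform exactly $k$ additions unless she is
challenged. Bisimilar valuations have the same winner in this game. Among the
valuations with $x=z=0$, Eve wins only from the one with $y=1/k$. Hence every
bisimulation of this automaton has infinitely many classes.

\section{Conclusion}
\label{sec:conclusion}

We have classified reachability for stopwatch automata according to the sets of
variables that may run together. Undecidability starts at two clocks and one
stopwatch. On the other side, any number of stopwatches can be analysed in
polynomial space when at most two of them run at a time. For these automata,
a backward propagation that takes guards into account terminates, although a
finite bisimulation may not exist. Our arguments concern finite runs and guards
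on single variables. We leave open B\"uchi acceptance for width two, and the
corresponding classification in the presence of diagonal guards.

\end{document}
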